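# A short proof of Saïdi's theorem on étale fundamental groups of affinoid $p$-adic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saïdi showed that the geometric étale fundamental group of a smooth affinoid $p$-adic curve is a semi-direct factor of a limit of fundamental groups of algebraic curves, and determined its pro-$\ell$ and prime-to-$p$ quotients. We give a short proof of these results. A Frattini argument produces one retraction at each end of the curve, and a van Kampen theorem assembles these into the required retraction.

**Contents**

- §0. Introduction/Main Results
- §1. Background
- §2. Geometric fundamental groups of a henselian disc and of its boundary
- §3. Geometric fundamental groups of affinoid curves

## §0. Introduction/Main Results

Over an algebraically closed field of characteristic $0$, a smooth connected affine curve has a free étale fundamental group (cf. [Grothendieck], Exposé XIII, Corollaire 2.12). This fails for affinoid $p$-adic curves, but [Saïdi] shows that their geometric fundamental groups are still retracts of free groups. The purpose of this paper is to simplify the proof.

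Fix a complete discrete valuation ring $R$ with fraction field $K$ and algebraically closed residue field $k$ of characteristic $p\ge 0$. We work in the setting of [Saïdi], §3 (see also Remark 3.6):

- $X$ is a proper, flat and normal $R$-curve, and $X_K$ is smooth and geometrically connected of genus $g$.
- $U=\operatorname{Spf}A$ is an affine open subscheme of the formal completion of $X$. Its special fibre $U_k$ is connected and reduced, and $X_k\setminus U_k$ consists of finitely many smooth points $\bar x_1,\dots,\bar x_m$ of $X_k$.

The complement in $X_K$ of the affinoid $\mathcal U=\operatorname{Sp}(A\otimes_RK)$ is then the disjoint union of the formal fibres $\mathcal D_i^o$ of the $\bar x_i$. These are open unit discs, with chosen centres $x_i\in X_K(K)$. Let $S$ be a finite, possibly empty, set of points of $\mathcal U$, and let $r$ be the cardinality of $S(\overline K)$. Put

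$$\Pi_{\mathcal U}=\pi_1(\mathcal U\setminus S)^{\rm geo},\qquad \Pi_0=\pi_1\big(X_K\setminus(\{x_i\}_{i=1}^m\cup S)\big)^{\rm geo},$$

$$\Pi=\varprojlim_T\ \pi_1\big(X_K\setminus(T\cup S)\big)^{\rm geo}\ \text{ if }\operatorname{char}K=0,\qquad \Pi=\Pi_0\ \text{ if }\operatorname{char}K>0,$$

where $T$ runs over the finite sets of points of $\bigcup_i\mathcal D_i^o$.

**Theorem A (Saïdi).** *Let $\ell$ be a prime, possibly equal to $p$.*

*(i) The natural map $\Pi_{\mathcal U}\to\Pi$ makes $\Pi_{\mathcal U}$ into a semi-direct factor of $\Pi$.*

*(ii) The induced map $\Pi_{\mathcal U}^{\ell}\to\Pi^{\ell}$ makes $\Pi_{\mathcal U}^\ell$ into a direct factor of the free pro-$\ell$ group $\Pi^\ell$.*

*(iii) The pro-$\ell$ group $\Pi_{\mathcal U}^\ell$ is free. Its rank is infinite if $\ell=p$, and is $2g+m+r-1$ if $\ell\ne p$.*

The terminology is recalled in Definition 1.2. In mixed characteristic this is Theorem A of [Saïdi], and it also covers the equal characteristic versions in Theorems 3.3 and 3.4 there. The same method gives the second main result of that paper.

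**Theorem B (Saïdi).** *The natural map $\Pi_{\mathcal U}^{p'}\to\Pi_0^{p'}$ is an isomorphism. Hence $\Pi_{\mathcal U}^{p'}$ is the pro-prime-to-$p$ group with generators $a_j,b_j$ $(1\le j\le g)$, $\sigma_i$ $(1\le i\le m)$, $\tau_n$ $(1\le n\le r)$ and the single relation*
$$\prod_j[a_j,b_j]\prod_i\sigma_i\prod_n\tau_n=1.$$
*The $\sigma_i$ and $\tau_n$ generate inertia groups at the $x_i$ and at the points of $S(\overline K)$. In particular, $\Pi_{\mathcal U}^{p'}$ is free of rank $2g+m+r-1$.*

The proof in [Saïdi] builds on the case of an annulus of thickness zero, treated in [Garuti], and proceeds one finite covering at a time. The covering is first extended slightly beyond $\mathcal U$ by adapting arguments of [Raynaud]. It is then extended from a small annulus to a disc. This second step uses the rigid Runge theorem, Epp's theorem, the reduced fibre theorem, and Garuti's theorem on invariant supplements in free pro-$p$ groups. Finally, the extensions of all the coverings must be made compatible, although the annulus depends on the covering.

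These steps are not needed here. We replace the annuli by a valued field, the boundary of the *henselian* local ring at $\bar x_i$, which does not depend on any covering. Functions on the punctured henselian disc are dense in this field by construction. They are also algebraic, so the relevant groups have cohomological dimension at most $1$. An elementary lemma then gives a retraction onto the whole Galois group of the boundary at once, and no compatibility remains to be checked.

Several ideas come from earlier work. The plan of solving a problem at the boundary and then gluing is that of [Garuti] and [Saïdi], as is the approximation of Kummer and Artin–Schreier equations. The local statement is an analogue of the Katz–Gabber theorem ([Katz], 1.4.1). Lemma 1.3 is an equivariant variant of [Garuti], Proposition 1.8, and a Frattini criterion for finitely generated retracts appears in [Shusterman-Zalesskii], Lemma 2.8. Proposition 3.1 is a henselian variant of formal patching ([Harbater], Theorem 3.2.8; [Pries], Theorem 3.4). Patching with complete local rings is used for van Kampen theorems in [Harbater et al.], and for coverings of formal fibres in [Saïdi1]. None of these results is assumed below.

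In §1 we state the standard theorems we use and prove the group-theoretic lemma. In §2 we treat one end of the curve. In §3 we glue and deduce Theorems A and B.

### Notations

We fix a uniformiser $\pi$ of $R$ and an algebraic closure $\overline K$ of $K$. The symbol $R'$ denotes the valuation ring of a finite extension $K'\subset\overline K$ of $K$. It is finite over $R$ and has residue field $k$.

Homomorphisms of profinite groups are continuous. We write $G^\ell$ and $G^{p'}$ for the maximal pro-$\ell$ and prime-to-$p$ quotients of $G$. If $p=0$, then $G^{p'}=G$ and "pro-$p$" means trivial. For a domain $E$ we abbreviate $\pi_1(\operatorname{Spec}E)$ to $\pi_1(E)$. For a field this is the absolute Galois group.

As in [Saïdi], 2.1, the fundamental group of $\mathcal U\setminus S$ is that of the scheme $\operatorname{Spec}(A\otimes_RK)\setminus S$. Restricting a covering of $X_K$ to $\mathcal U$ by rigid GAGA is the same as pulling it back to $\operatorname{Spec}(A\otimes_RK)$. Geometric fundamental groups are the fundamental groups after base change to $\overline K$ ([Grothendieck], Exposé IX, Théorème 6.1).

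## §1. Background

A profinite group $G$ is *projective* if every homomorphism $G\to Q$ lifts through every surjection $Q'\to Q$ of profinite groups.

**Proposition 1.1.** *(i) A profinite group $G$ is projective if and only if $\operatorname{cd}G\le1$. In that case its closed subgroups are projective, and $G^\ell$ is a free pro-$\ell$ group for every prime $\ell$.*

*(ii) If $Z$ is a cofiltered limit of smooth connected affine curves over an algebraically closed field, then $\pi_1(Z)$ is projective.*

*Proof.* For (i) see [Ribes-Zalesskii], 7.6 and 7.7. For a single curve, (ii) is [Serre], Proposition 1. The general case follows because $\pi_1$ commutes with such limits and the condition $\operatorname{cd}\le 1$ passes to the limit. ∎

**Definition 1.2.** A homomorphism $\iota:H\to G$ of profinite groups makes $H$ into a *semi-direct factor* of $G$ if it has a left inverse, that is, a homomorphism $s:G\to H$ with $s\iota=\mathrm{id}_H$. If moreover $G$ is a free pro-$\ell$ group, one says *direct factor* ([Saïdi], 1.2 and 1.4).

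**Lemma 1.3.** *Let $\Delta\xrightarrow{\iota}G\xrightarrow{\chi}\Gamma$ be homomorphisms of profinite groups, and let $p$ be a prime. Put $P=\operatorname{Ker}(\chi\iota)$ and $N=\operatorname{Ker}\chi$. Assume that:*

*(a) $\Delta$ and $G$ are projective;*

*(b) $\chi\iota$ is surjective, $P$ is pro-$p$, and $\Gamma$ has order prime to $p$;*

*(c) $\iota^*:\operatorname{Hom}(N,\mathbb F_p)\to\operatorname{Hom}(P,\mathbb F_p)$ is surjective.*

*Then $\iota$ has a left inverse.*

*Proof.* Let $\Phi$ be the Frattini subgroup of $P$, so that $P/\Phi$ is dual to $\operatorname{Hom}(P,\mathbb F_p)$. It is normal in $\Delta$. Let $q:\Delta\to\Delta/\Phi$ be the projection.

Conjugation makes $\iota^*$ a map of discrete $\mathbb F_p[\Gamma]$-modules. Such modules are unions of finite ones, hence semisimple by Maschke's theorem. So $\iota^*$ has an equivariant section. Its dual is a homomorphism $\rho:N\to P/\Phi$ with $\rho\iota=q$ on $P$. By equivariance, $M=\operatorname{Ker}\rho$ is normal in $G$. The map $\iota$ induces isomorphisms $P/\Phi\to N/M$ and $\Delta/P\to G/N$, hence an isomorphism $\Delta/\Phi\to G/M$. As $G$ is projective, the map $G\to G/M\cong\Delta/\Phi$ lifts to $s:G\to\Delta$. By construction $qs\iota=q$.

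Every endomorphism $u$ of $\Delta$ with $qu=q$ is surjective. Indeed, $u(P)\Phi=P$ gives $u(P)=P$ by the Frattini property, and then $u(\Delta)=u(\Delta)\Phi=\Delta$.

In particular $u=s\iota$ is surjective. As $\Delta$ is projective, there is $v:\Delta\to\Delta$ with $uv=\mathrm{id}$. Then $qv=quv=q$, so $v$ is surjective too. Hence $v=u^{-1}$, and $vs$ is a left inverse of $\iota$. ∎

We also use the following classical theorems.

**Theorem 1.4.** *(i) (Formal gluing.) Let $\Lambda\to\Lambda'$ be a flat homomorphism of noetherian rings which is an isomorphism modulo an element $f\in\Lambda$. Base change is an equivalence from finite $\Lambda$-modules to pairs of finite modules over $\Lambda[1/f]$ and $\Lambda'$ equipped with an isomorphism over $\Lambda'[1/f]$.*

*(ii) (Grothendieck's existence theorem.) Coherent sheaves on a proper $R$-scheme are equivalent to compatible systems of coherent sheaves on its reductions modulo $\pi^n$, $n\ge1$.*

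*(iii) (Abhyankar's lemma.) Let $\Lambda$ be a strictly henselian regular local ring with regular parameters $a,b$. A Galois étale covering of $\operatorname{Spec}\Lambda[1/ab]$ whose degree $e$ is invertible in $\Lambda$ becomes trivial after adjoining $e$-th roots of $a$ and $b$.*

*Proof.* See, respectively, [Stacks], Tag 05ES; [EGA], III, 5.1.4; and [Grothendieck], Exposé XIII, 5.2 and 5.3. ∎

## §2. Geometric fundamental groups of a henselian disc and of its boundary

Let $O$ be the henselisation of $R[t]$ at $(\pi,t)$. Let $B$ and $C$ be the $\pi$-adic completions of $O$ and $O[1/t]$. The ring $O/\pi=B/\pi$ is the henselisation of $k[t]$ at $(t)$, and we denote its fraction field by $\kappa$.

Thus $O$ and $B$ are strictly henselian regular local rings with parameters $\pi,t$. The ring $C$ is a complete discrete valuation ring with uniformiser $\pi$ and residue field $\kappa$. We have $O\subset B\subset C$, and the formation of these rings commutes with the base change $R\to R'$.

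The *boundary* of the disc is the field
$$L=C\otimes_R\overline K,\qquad\text{with absolute Galois group }\Delta=\pi_1(L).$$
It is the union of the complete fields $C\otimes_RK'$. It is therefore henselian, with value group $\mathbb Q$ and residue field $\kappa$. A separable closure of $L$ serves as base point throughout this section.

Put $\Gamma=\varprojlim_e\mu_e(\overline K)$, where $e$ runs over the positive integers invertible in $k$. For every $\overline K[t,t^{-1}]$-subalgebra $E$ of $L$, the $e$-th roots of $t$ define a homomorphism $\chi:\pi_1(E)\to\Gamma$. These homomorphisms are compatible with inclusions of subalgebras.

**Lemma 2.1.** *The map $\chi:\Delta\to\Gamma$ is surjective and its kernel is pro-$p$.*

*Proof.* We use the ramification theory of henselian fields ([Engler-Prestel], 5.2 and 5.3). The map $\Delta\to\pi_1(\kappa)$ is surjective. Its kernel, the inertia group, is pro-$p$ because the value group of $L$ is divisible. As $t$ is a unit of $C$, the map $\chi$ factors through $\pi_1(\kappa)$. Now $\kappa$ is a strictly henselian discretely valued field with uniformiser $t$. So the induced map $\pi_1(\kappa)\to\Gamma$ is the tame character, which is surjective with pro-$p$ kernel. ∎

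**Proposition 2.2.** *The map $\Delta^{p'}\to\pi_1(B[1/t]\otimes_R\overline K)^{p'}$ is an isomorphism.*

*Proof.* By Lemma 2.1, its composite with $\chi$ is an isomorphism. It remains to see that $\chi$ is injective on the second group. A Galois étale covering of $B[1/t]\otimes_R\overline K$ of degree $e$ prime to $p$ descends to $B[1/t]\otimes_RK'$ for some $K'$. Apply Theorem 1.4(iii) to $B\otimes_RR'$. Since $\overline K$ contains the $e$-th roots of a uniformiser of $R'$, the original covering is trivialised by $t^{1/e}$. ∎

**Proposition 2.3.** *Put $E=\operatorname{Frac}(O)\otimes_K\overline K$ if $\operatorname{char}K=0$, and $E=O[1/t]\otimes_R\overline K$ if $\operatorname{char}K>0$. Then $\Delta\to\pi_1(E)$ has a left inverse.*

*Proof.* If $p=0$, then $\Delta\cong\Gamma$ by Lemma 2.1, and $\chi$ provides the left inverse. Assume $p>0$. We check the hypotheses of Lemma 1.3 for $G=\pi_1(E)$. Condition (b) is Lemma 2.1. Note that $E$ is dense in $L$, because $O[1/t]$ is dense in $C$.

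(a) The domains $E$ and $\operatorname{Frac}E$ are filtered colimits of étale $\overline K[t]$-algebras, which may be taken connected. Their fundamental groups are projective by Proposition 1.1(ii). By density and Krasner's lemma, every finite separable extension of $L$ is generated by a root of a separable polynomial with coefficients in $E$. So $\Delta$ embeds in $\pi_1(\operatorname{Frac}E)$ and is projective.

(c) Let $E_\infty\subset L_\infty$ be obtained from $E\subset L$ by adjoining all $t^{1/e}$ with $p\nmid e$. Then $N=\pi_1(E_\infty)$ and $P=\pi_1(L_\infty)$, and $E_\infty$ is dense in the henselian field $L_\infty$. Consider a character $P\to\mathbb F_p$.

If $\operatorname{char}K=0$, it is defined by a Kummer equation $z^p=a$ with $a\in L_\infty^\times$. Choose $b\in E_\infty$ with $|b/a-1|<|p|^2$. By Hensel's lemma $b/a$ is a $p$-th power in $L_\infty$. Here $E_\infty$ is a field, so $z^p=b$ defines a character of $N$, and this character pulls back to the given one.

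If $\operatorname{char}K=p$, the character is defined by an equation $z^p-z=a$ with $a\in L_\infty$. Choose $b\in E_\infty$ with $|b-a|<1$. By Hensel's lemma $b-a=c^p-c$ for some $c\in L_\infty$. So the étale covering $z^p-z=b$ of $\operatorname{Spec}E_\infty$ defines the required character of $N$. ∎

## §3. Geometric fundamental groups of affinoid curves

We return to the setting of §0. Since $X$ is smooth over $R$ at $\bar x_i$, the closure of $x_i$ is a Cartier divisor, and a local equation $t_i$ for it is an étale coordinate at $\bar x_i$. This identifies the henselian local ring $O_i$ of $X$ at $\bar x_i$ with $O$. We write $B_i$, $C_i$, $L_i$, $E_i$, $\Delta_i$ for the corresponding objects of §2.

Let $\mathfrak d$ be the sum of the closures of the $x_i$. As $U_k$ is affine, $\mathfrak d$ meets every irreducible component of $X_k$, and so it is ample. Thus $X\setminus\mathfrak d$ is affine, and $A$ is the $\pi$-adic completion of its ring of functions. We obtain commutative squares

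$$\begin{array}{ccc}\operatorname{Spec}C_i&\longrightarrow&\operatorname{Spec}B_i\\ \downarrow&&\downarrow\\ \operatorname{Spec}A&\longrightarrow&X.\end{array}$$

The map $\operatorname{Spec}A\sqcup\coprod_i\operatorname{Spec}B_i\to X$ is flat and its image contains $X_k$, so it is faithfully flat.

For every $R'$, both $X\otimes_RR'$ and $A\otimes_RR'$ are normal, being flat over $R'$ with regular generic fibre and reduced special fibre. In particular, our hypotheses are stable under finite extension of $K$. Moreover $A\otimes_RR'$ is a domain, because $U_k$ is connected.

Let $\Sigma$ be a set of points with $\{x_i\}_{i=1}^m\subset\Sigma\subset\bigcup_i\mathcal D_i^o$. Put
$$Z=\varprojlim_T\ \big(X_K\setminus(T\cup S)\big)\otimes_K\overline K,$$
where $T$ runs over the finite subsets of $\Sigma$ containing the $x_i$. For an $X$-scheme $Y$ and a morphism $\operatorname{Spec}\Lambda\to X$, write $Y_\Lambda=Y\times_X\operatorname{Spec}\Lambda$. The schemes $Z$, $Z_A$, $Z_{B_i}$ are integral, and
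$$\pi_1(Z_A)=\Pi_{\mathcal U},\qquad Z_{C_i}=\operatorname{Spec}L_i .$$

A *patching datum* consists of an object over $A$, an object over each $B_i$, and for each $i$ an isomorphism between their pull-backs to $C_i$.

**Proposition 3.1.** *Pull-back is an equivalence from finite étale coverings of $Z$ to patching data of finite étale coverings of $Z_A$ and the $Z_{B_i}$.*

*Proof.* We have $B_i/\pi^n=O_i/\pi^n$ and $C_i/\pi^n=(O_i/\pi^n)[1/t_i]$. Apply Theorem 1.4(i) on a small affine neighbourhood of each $\bar x_i$, with $f=t_i$. It identifies coherent sheaves on $X\otimes_RR/\pi^n$ with patching data of finite modules killed by $\pi^n$. The rings $A$, $B_i$, $C_i$ are noetherian and $\pi$-adically complete. So, by Theorem 1.4(ii), coherent sheaves on $X$ are equivalent to patching data of finite modules. This equivalence respects tensor products, hence holds for finite algebras.

Fix $T$, and put $W=X_K\setminus(T\cup S)$. Call a finite algebra over $\mathcal O_X$, $A$, $B_i$ or $C_i$ *admissible* if it is torsion-free, normal, and étale above $W$. In each case, restriction and normalisation identify admissible algebras with finite étale coverings of the inverse image of $W$. By faithfully flat descent, a finite $\mathcal O_X$-algebra is admissible if its pull-backs to $A$ and the $B_i$ are.

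Conversely, pull-back along each side of the square preserves admissibility. All four maps are flat maps of integral schemes, so only normality needs checking.

- The two maps to $X$ are regular, since $X$ is excellent ([EGA], IV, 7.8.3(v) and 18.7.6). They therefore preserve normality.
- If $\Lambda$ is $A$ or $B_i$, then $\Lambda\to C_i$ factors through the localisation $\Lambda_{\mathfrak p}$ at the inverse image $\mathfrak p$ of $\pi C_i$. This is a discrete valuation ring with uniformiser $\pi$, and $C_i/\pi$ is separable algebraic over its residue field $k(\mathfrak p)$. Let $\Lambda'$ be a finite normal torsion-free $\Lambda_{\mathfrak p}$-algebra. Its Jacobson radical is generated by a non-zero-divisor $\varpi$. The quotient of $\Lambda'\otimes_{\Lambda_{\mathfrak p}}C_i$ by $\varpi$ is $(\Lambda'/\varpi)\otimes_{k(\mathfrak p)}(C_i/\pi)$, a product of fields. Hence $\Lambda'\otimes_{\Lambda_{\mathfrak p}}C_i$ is regular.

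The equivalence for finite algebras thus restricts to admissible algebras. This proves the proposition with $W$ in place of $Z$, and likewise with $W\otimes_KK'$. Finite étale coverings and their morphisms are of finite presentation, and all the functors are pull-backs. So we may pass to the limit over $T$ and $K'$. ∎

Put $G_i=\pi_1(Z_{B_i})$, with base point coming from $L_i$. For each $i$, choose a path in $Z_A$ from the image of this point to the base point of $\Pi_{\mathcal U}$. We obtain compatible homomorphisms
$$\alpha_i:\Delta_i\to\Pi_{\mathcal U},\qquad\beta_i:\Delta_i\to G_i,\qquad\Pi_{\mathcal U}\to\pi_1(Z),\qquad G_i\to\pi_1(Z).$$

**Corollary 3.2 (van Kampen).** *For every profinite group $Q$, restriction is a bijection from $\operatorname{Hom}(\pi_1(Z),Q)$ to the set of families of homomorphisms*
$$h:\Pi_{\mathcal U}\to Q,\quad h_i:G_i\to Q\qquad\text{with}\quad h\alpha_i=h_i\beta_i\quad(1\le i\le m).$$

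*Proof.* The paths and the gluing isomorphisms identify the fibres of the coverings in a patching datum. So a patching datum is a finite set with continuous actions of $\Pi_{\mathcal U}$ and of each $G_i$ which agree on $\Delta_i$. In other words, it is a finite set with an action of the profinite amalgam of $\Pi_{\mathcal U}$ and the $G_i$ along the $\Delta_i$. By Proposition 3.1, the map from this amalgam to $\pi_1(Z)$ induces an equivalence between their categories of finite sets with continuous action. It is therefore an isomorphism. ∎

**Theorem 3.3.** *The map $\Pi_{\mathcal U}\to\Pi$ has a left inverse. For every prime $\ell$, so does $\Pi_{\mathcal U}^\ell\to\Pi^\ell$, and both $\Pi_{\mathcal U}^\ell$ and $\Pi^\ell$ are free pro-$\ell$ groups.*

*Proof.* Take $\Sigma=\bigcup_i\mathcal D_i^o$ if $\operatorname{char}K=0$, and $\Sigma=\{x_i\}_{i=1}^m$ otherwise. Then $\pi_1(Z)=\Pi$. The closed points of $X_K$ in the image of $\operatorname{Spec}O_i$ are those of $\mathcal D_i^o$. In forming $Z$ we remove all of them in the first case, and only $x_i$ in the second. Thus $Z_{O_i}=\operatorname{Spec}E_i$ in both cases.

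By Proposition 2.3, the composite
$$\Delta_i\xrightarrow{\ \beta_i\ }G_i\longrightarrow\pi_1(Z_{O_i})$$
has a left inverse. Hence $\beta_i$ has a left inverse $s_i$. Apply Corollary 3.2 with
$$Q=\Pi_{\mathcal U},\qquad h=\mathrm{id},\qquad h_i=\alpha_is_i .$$
The resulting homomorphism $\Pi\to\Pi_{\mathcal U}$ is the required left inverse, and it induces one on the maximal pro-$\ell$ quotients.

Finally, $\Pi$ is projective by Proposition 1.1(ii). By Proposition 1.1(i), its closed subgroup $\Pi_{\mathcal U}$ is projective too, and both maximal pro-$\ell$ quotients are free. ∎

**Proposition 3.4.** *If $p>0$, then $\Pi_{\mathcal U}^p$ has infinite rank.*

*Proof.* As $A$ is $\pi$-adically complete, $\pi_1(A)=\pi_1(U_k)$. Let $A'$ be the finite étale $A$-algebra lifting a connected covering of $U_k$. Each $A'\otimes_RR'$ is normal and connected, hence a domain. So the covering stays connected over $Z_A$, which shows that $\Pi_{\mathcal U}\to\pi_1(U_k)$ is surjective. It now suffices to show that
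$$\operatorname{Hom}(\pi_1(U_k),\mathbb F_p)=\mathcal O(U_k)\big/\{f^p-f: f\in\mathcal O(U_k)\}$$
is infinite.

Since $\mathfrak d$ is ample, $H^1(X_k,\mathcal O((n-1)\mathfrak d_k))=0$ for all large $n$. For such $n$ there is $f_n\in\mathcal O(U_k)$ with a pole of order exactly $n$ at $\bar x_1$. A pole of $f^p-f$ has order divisible by $p$. Hence the $f_n$ with $p\nmid n$ have pairwise distinct classes. ∎

**Theorem 3.5.** *The map $\Pi_{\mathcal U}^{p'}\to\Pi_0^{p'}$ is an isomorphism.*

*Proof.* Take $\Sigma=\{x_i\}_{i=1}^m$, so that $\pi_1(Z)=\Pi_0$ and $G_i=\pi_1(B_i[1/t_i]\otimes_R\overline K)$. Let $Q$ be a pro-prime-to-$p$ group. By Proposition 2.2, for each $h:\Pi_{\mathcal U}\to Q$ and each $i$ there is exactly one $h_i:G_i\to Q$ with $h_i\beta_i=h\alpha_i$. By Corollary 3.2, the map $\operatorname{Hom}(\Pi_0,Q)\to\operatorname{Hom}(\Pi_{\mathcal U},Q)$ is therefore bijective. As $Q$ is arbitrary, the theorem follows. ∎

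*Proof of Theorems A and B.* By [Grothendieck], Exposé XIII, Corollaire 2.12, the group $\Pi_0^{p'}$ has the presentation stated in Theorem B. It is free of rank $2g+m+r-1$, since $m\ge1$. So Theorem 3.5 gives Theorem B, and also the rank of $\Pi_{\mathcal U}^\ell$ for $\ell\ne p$. The remaining assertions of Theorem A are Theorem 3.3 and Proposition 3.4. ∎

**Remark 3.6.** The introduction of [Saïdi] describes the setting in rigid terms: $\mathcal U\subset X_K$ is a geometrically connected affinoid whose complement is a finite disjoint union of open unit discs. The proofs there, like ours, start from the model $X$. Such a model exists after a finite extension of $K$, which changes none of the geometric groups. We recall the standard reason.

One has $\mathcal U=\{|f|\le1\}$ for some rational function $f$ ([Fresnel-Matignon], Théorème 1). Let $X$ be the normalisation of $\mathbb P^1_R$ in $f:X_K\to\mathbb P^1_K$, and let $U$ be the inverse image of the formal affine line. After a finite extension of $K$, the fibre $X_k$ is reduced ([Epp]). The formal fibres at the points of $X_k\setminus U_k$ are connected, so they are the given discs. These points are therefore smooth ([Bosch-Lütkebohmert], Proposition 2.2).
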